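\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{\textbf{A short proof of the norm approximation for the Fr\"ohlich dynamics at strong coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\frenchspacing

\begin{abstract}
Mitrouskas \cite{M} proved that a strongly coupled polaron started in a Pekar state is described by a frozen electron and a quadratic dynamics of the phonons, up to a norm error of order $\alpha^{-1}\exp(c|t|\alpha^{-2})$. We give a short proof of this theorem. Second order perturbation theory provides a map that intertwines the two Hamiltonians up to order $\alpha^{-3}$, and one resolvent of the Fr\"ohlich Hamiltonian removes the ultraviolet singularity of the remainder. A single application of Duhamel's formula then gives the result, under a slightly weaker condition on the initial number of phonons.
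\end{abstract}

\noindent MSC class: 81Q05, 81Q15, 82C10\\
Keywords: Fr\"ohlich polaron, strong coupling, effective dynamics, adiabatic elimination

\section{Introduction and Main Result}

\noindent 1.1.\ \textbf{The model.} Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^3,\D k)$, with number operator $N$ and field operators $\phi(g)=a(g)+a^*(g)$, and let $\mathscr H=L^2(\mathbb R^3,\D x)\otimes\mathcal F$. In strong coupling units, an electron interacting with the optical phonons of a polar crystal has the Hamiltonian
\begin{equation}\label{eq:HF}
H^{\rm F}_\alpha=p^2+\alpha^{-2}N+\alpha^{-1}\phi(G_x),\qquad G_x(k)=\frac{e^{-ikx}}{2\pi|k|},
\end{equation}
where $p=-i\nabla_x$ and $\alpha>0$. As $G_x$ is not square integrable, \eqref{eq:HF} stands for the self-adjoint operator of a closed semibounded form on $\mathscr Q=\dom|p|\cap\dom N^{1/2}$. We recall this construction, which is due to Lieb and Yamazaki \cite{LY}, in Section 2.3.

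By a theorem of Lieb \cite{L}, the Pekar functional
\[
\mathcal E^{\rm P}(\varphi)=\int|\nabla\varphi(x)|^2\,\D x-\frac12\iint\frac{|\varphi(x)|^2|\varphi(y)|^2}{|x-y|}\,\D x\,\D y,\qquad \|\varphi\|=1,
\]
has a positive minimizer $\varphi_0\in H^1(\mathbb R^3)$, unique up to translations. We fix one and set
\[
f_0(k)=\int G_x(k)|\varphi_0(x)|^2\,\D x,\qquad V(x)=-2\operatorname{Re}\int\overline{G_x(k)}f_0(k)\,\D k=-\int\frac{|\varphi_0(y)|^2}{|x-y|}\,\D y .
\]
Since $|\varphi_0|^2\in L^1\cap L^2$, we have $f_0\in L^2$ and $|k|^{-1}f_0\in L^1$. Hence $V$ is bounded and vanishes at infinity. The Euler--Lagrange equation is $h\varphi_0=0$, where
\[
h=p^2+V-\lambda,\qquad \lambda=\mathcal E^{\rm P}(\varphi_0)-\|f_0\|^2<0 .
\]
The essential spectrum of $h$ is $[-\lambda,\infty)$, and $\varphi_0$ is positive. So $h\ge0$, and zero is a simple isolated eigenvalue \cite[Secs.\ XIII.4, XIII.12]{RS4}. With $P=|\varphi_0\rangle\langle\varphi_0|$, the reduced resolvent is
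\[
R=(h+P)^{-1}-P .
\]

We consider initial states $\varphi_0\otimes W^*\eta_0$, where $W=\exp(a^*(\alpha f_0)-a(\alpha f_0))$ and $\eta_0\in\mathcal F$ contains few phonons. For general Pekar product states, the dynamics was approximated for $t\ll\alpha$ by Frank and Schlein \cite{FS} and by Frank and Gang \cite{FG}. Griesemer \cite{G} used the spectral gap of $h$ to reach $t\ll\alpha^2$ for the Pekar minimizer, and \cite{LRSS} extended this to nonstationary solutions of the Landau--Pekar equations. Times of order $\alpha^2$ were first reached in \cite{M}, and then in \cite{LMRSS} for the nonstationary case. The subject of this note is the main theorem of \cite{M}.

\medskip
\noindent 1.2.\ \textbf{Effective dynamics.} The effective Hamiltonian of \cite{M} is
\begin{equation}\label{eq:Heff}
H^{\varphi_0}_\alpha=1\otimes\big\langle\varphi_0,\big(H^{\rm F}_\alpha-(\alpha^{-1}\phi(G_x)-V)R(\alpha^{-1}\phi(G_x)-V)\big)\varphi_0\big\rangle_{L^2},
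\end{equation}
where the inner product is taken in the electron variable only. The second factor is defined on $W^*\mathscr D$, with $\mathscr D=\bigcap_m\dom N^m\subset\mathcal F$. Both Hamiltonians become simpler after conjugation with $W$. Put
\[
\eps=\alpha^{-1},\qquad \phi=\phi(G_x-f_0),\qquad A=\langle\varphi_0,\phi R\phi\,\varphi_0\rangle_{L^2},
\]
and
\[
H=h+\eps\phi+\eps^2N\quad\text{on }\mathscr H,\qquad\quad B=N-A\quad\text{on }\mathcal F.
\]

\begin{proposition}\label{prop}
The operator $B$ is essentially self-adjoint on $\mathscr D$, and for all $\alpha>0$
\begin{equation}\label{eq:conj}
WH^{\rm F}_\alpha W^*=\mathcal E^{\rm P}(\varphi_0)+H,\qquad WH^{\varphi_0}_\alpha W^*=\mathcal E^{\rm P}(\varphi_0)+1\otimes\eps^2B .
\end{equation}
\end{proposition}

These facts are also in \cite{M}; we prove them in Section 2.4. We use the same symbols for the self-adjoint closures of $B$ and $H^{\varphi_0}_\alpha$.

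\medskip
\noindent 1.3.\ \textbf{Main result.}

\begin{theorem}\label{thm}
There are constants $c,C>0$ such that
\begin{equation}\label{eq:main}
\big\|\big(e^{-iH^{\rm F}_\alpha t}-e^{-iH^{\varphi_0}_\alpha t}\big)\varphi_0\otimes W^*\eta_0\big\|\le C\alpha^{-1}\exp(c|t|\alpha^{-2})\,\|(N+1)^2\eta_0\|
\end{equation}
for all $\eta_0\in\dom N^2$, $t\in\mathbb R$ and $\alpha>0$.
\end{theorem}

The constants do not depend on $\eta_0$, so $\eta_0$ may vary with $\alpha$. In particular, Theorem~\ref{thm} contains the main theorem of \cite{M}, which assumes $\sup_\alpha\|(N+1)^{5/2}\eta_0\|<\infty$.

Section 2.1 states two elementary lemmas, Section 2.2 derives the theorem from them, and Sections 2.3 and 2.4 prove the lemmas and the proposition.

\medskip
\noindent 1.4.\ \textbf{Notation.} We write $M=N+1$ and $\iota\eta=\varphi_0\otimes\eta$, so that $P=\iota\iota^*$ and $A=\iota^*\phi R\phi\iota$. The spaces $\mathscr H_\pm=H^{\pm1}(\mathbb R^3)\otimes\mathcal F$ carry the norms
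\[
\|\Psi\|_\pm=\|(1+p^2)^{\pm1/2}\Psi\| ,
\]
and $\mathscr D_\pm$ consists of the $\Psi\in\mathscr H_\pm$ with $\|M^m\Psi\|_\pm<\infty$ for all $m$. Since $\varphi_0\in H^1$, the maps $\iota:\mathcal F\to\mathscr H_+$ and $\iota^*:\mathscr H_-\to\mathcal F$ are bounded. When $H$ is applied to $\Psi\in\mathscr D_+$, it is meant in the form sense, that is, $H\Psi=h\Psi+\eps\phi\Psi+\eps^2N\Psi\in\mathscr D_-$. Constants never depend on $\eps$, on time, or on the vectors involved.

\medskip
\noindent 1.5.\ \textbf{Sketch of the proof.} We look for a map $K$ from phonon states to $\mathscr H$ with
\[
K=\iota+O(\eps),\qquad HK-\eps^2KB=O(\eps^3).
\]
Given such a map, Duhamel's formula bounds the error by $O(\eps+\eps^3|t|)$, up to the growth of the phonon number under $B$. Perturbation theory suggests
\[
J=(1-\eps R\phi+\eps^2R\phi R\phi)\iota .
\]
This has the right algebraic properties, but the ultraviolet singularity of $\phi$ allows us to bound $HJ-\eps^2JB$ only in $\mathscr H_-$. We therefore take $K=TJ$ with $T=b(H+b)^{-1}$ and a fixed large $b$. The operator $T$ maps $\mathscr H_-$ into $\mathscr H$. It commutes with $H$, so it preserves the intertwining relation. Finally, $H\iota=O(\eps)$ gives $T\iota=\iota+O(\eps)$.

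\begin{remark}
The proof in \cite{M} expands the squared norm in \eqref{eq:main}, integrates by parts three times, and estimates the ten resulting terms. It also needs a kinetic energy bound along the Fr\"ohlich evolution and a Gronwall argument for the error. The more general result of \cite{LMRSS} exploits the same oscillating phase, together with the adiabatic theorem of \cite{LRSS}. Here the Fr\"ohlich evolution is used only as a unitary group generated by $H$, and there is one remainder to estimate.
\end{remark}

\begin{remark}
The ingredients are known. Correcting a test vector by the inverse of the fast generator is Kurtz's method \cite{Ku}; see \cite{BS} for its use in adiabatic elimination. The closest precedent for $J$ is the ansatz with which Brooks and Mitrouskas \cite{BM} construct approximate eigenstates of the confined polaron. Multiplying by a resolvent before applying Duhamel's formula is familiar from the Trotter--Kato theorem \cite[Sec.\ IX.2]{Ka}, \cite{IK}. Estimates like those in Section 2.1 are standard in the polaron papers cited above. What we add is the observation that $TJ$ accounts for both the fast oscillations and the ultraviolet singularity, with no loss in the rate.
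\end{remark}

\section{Proofs}

\noindent 2.1.\ \textbf{Preliminary Lemmas.}

\begin{lemma}\label{lem:bounds}
\textnormal{(a)} We have $\phi:\mathscr D_+\to\mathscr D_-$ and $R:\mathscr D_-\to\mathscr D_+$, and for every $m\ge0$
\begin{equation}\label{eq:phiR}
\|M^m\phi\Psi\|_-\le C_m\|M^{m+1/2}\Psi\|_+,\qquad \|M^mR\Psi\|_+\le C\|M^m\Psi\|_- .
\end{equation}
Moreover, $hR=1-P$ on $\mathscr H_-$ and $P\phi\iota=0$ on $\mathscr D$.

\smallskip\noindent
\textnormal{(b)} There is $b>0$ such that, for all $\eps\le1$, the operator $T=b(H+b)^{-1}$ exists and extends to $\mathscr H_-$, with
\begin{equation}\label{eq:T}
\|T\Psi\|\le C\|\Psi\|_-\quad(\Psi\in\mathscr H_-),\qquad HT\Psi=TH\Psi=b(1-T)\Psi\quad(\Psi\in\mathscr D_+).
\end{equation}
\end{lemma}

Thus $R\phi$ maps $\mathscr D_+$ to itself at the cost of half a power of $M$. Also, $B$ maps $\mathscr D$ to itself, and
\begin{equation}\label{eq:B}
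\|M^mB\eta\|\le C_m\|M^{m+1}\eta\| .
\end{equation}

\begin{lemma}\label{lem:moments}
The operator $B$ is essentially self-adjoint on $\mathscr D$. For every $m\ge0$ there is $c_m>0$ such that
\begin{equation}\label{eq:moments}
\|M^me^{-iB\tau}\eta\|\le e^{c_m|\tau|}\|M^m\eta\|\qquad(\eta\in\mathscr D,\ \tau\in\mathbb R),
\end{equation}
and $\tau\mapsto e^{-iB\tau}\eta$ is continuously differentiable in each of the norms $\|M^m\cdot\|$.
\end{lemma}

\noindent 2.2.\ \textbf{Proof of Theorem \ref{thm}.} The left side of \eqref{eq:main} is at most $2\|\eta_0\|$, so we may assume $\eps\le1$. By density we may also assume $\eta_0\in\mathscr D$. Let $\eta_t=e^{-i\eps^2Bt}\eta_0$. By \eqref{eq:conj}, the quantity to be estimated is $\|e^{-iHt}\iota\eta_0-\iota\eta_t\|$.

\medskip
\noindent\textbf{The corrector.} Define maps from $\mathscr D$ to $\mathscr D_+$ by
\[
J=\iota+\eps S,\qquad S=-R\phi\iota+\eps R\phi R\phi\iota .
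\]
By \eqref{eq:phiR}, $\|M^mS\eta\|_+\le C_m\|M^{m+1}\eta\|$. Using $h\iota=0$, $hR=1-P$, $P\phi\iota=0$ and $P\phi R\phi\iota=\iota A$, we compute
\begin{align*}
hJ&=-\eps\phi\iota+\eps^2\phi R\phi\iota-\eps^2\iota A,\\
\eps\phi J&=\phantom{-}\eps\phi\iota-\eps^2\phi R\phi\iota+\eps^3\phi R\phi R\phi\iota,\\
\eps^2NJ&=\phantom{-}\eps^2\iota N+\eps^3NS .
\end{align*}
Adding these lines and subtracting $\eps^2JB=\eps^2\iota(N-A)+\eps^3SB$ gives
\begin{equation}\label{eq:key}
HJ-\eps^2JB=\eps^3\big(\phi R\phi R\phi\iota+NS-SB\big).
\end{equation}

\noindent\textbf{The resolvent.} Let $K=TJ$, which maps $\mathscr D$ into $\dom H$. By \eqref{eq:T},
\[
HK-\eps^2KB=T(HJ-\eps^2JB),\qquad K-\iota=T\big(\eps S-b^{-1}H\iota\big),
\]
and $H\iota=\eps\phi\iota+\eps^2\iota N$. Hence \eqref{eq:phiR}, \eqref{eq:T}, \eqref{eq:B} and \eqref{eq:key} imply, for $\eta\in\mathscr D$,
\begin{equation}\label{eq:K}
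\|(HK-\eps^2KB)\eta\|\le C\eps^3\|M^2\eta\|,\qquad \|(K-\iota)\eta\|\le C\eps\|M\eta\| .
\end{equation}

\noindent\textbf{Conclusion.} Since $\|K\eta\|\le C\|M\eta\|$, Lemma \ref{lem:moments} shows that $s\mapsto K\eta_s\in\dom H$ is differentiable in $\mathscr H$, and
\[
\frac{\D}{\D s}\,e^{iHs}K\eta_s=ie^{iHs}(HK-\eps^2KB)\eta_s .
\]
The right side is continuous in $s$. Integrating from $0$ to $t$ and using \eqref{eq:K} and \eqref{eq:moments}, with $c=c_2$, we obtain
\[
\|e^{-iHt}K\eta_0-K\eta_t\|\le C\eps^3\int_0^{|t|}e^{c\eps^2s}\,\D s\;\|M^2\eta_0\|\le C\eps\,e^{c\eps^2|t|}\|M^2\eta_0\| .
\]
By the second bound in \eqref{eq:K}, replacing $K$ by $\iota$ in both terms on the left costs at most $C\eps(\|M\eta_0\|+\|M\eta_t\|)\le C\eps\, e^{c\eps^2|t|}\|M^2\eta_0\|$. This proves \eqref{eq:main}.\hfill$\square$

\bigskip
\noindent 2.3.\ \textbf{Proofs of Lemmas \ref{lem:bounds} and \ref{lem:moments}.} We first recall the Lieb--Yamazaki definition of the interaction. Let $\mu=16$, $\partial_j=\partial/\partial x_j$ and $g_x(k)=G_x(k)/(\mu^2+k^2)$. Then $G_x=(\mu^2-\Delta_x)g_x$, while $\|\mu^2g_x\|^2=\mu/4$ and $\sum_j\|\partial_jg_x\|^2=1/(4\mu)$. The product rule gives
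\begin{equation}\label{eq:LY}
\phi(G_x)=\phi(\mu^2g_x)-\sum_{j=1}^3\big[\partial_j,\phi(\partial_jg_x)\big]
\end{equation}
in the presence of an ultraviolet cutoff. All field operators on the right have square integrable arguments. They obey the usual bounds
\begin{equation}\label{eq:field}
\|\phi(u_x)\Psi\|\le2\sup_x\|u_x\|\,\|M^{1/2}\Psi\|,\qquad \|M^m\phi(u_x)\Psi\|\le C_m\sup_x\|u_x\|\,\|M^{m+1/2}\Psi\| ,
\end{equation}
where the second follows from the first because $\phi(u_x)$ changes the phonon number by one. The right side of \eqref{eq:LY} therefore converges as a form on $\mathscr Q$ when the cutoff is removed, and the limit defines $\phi(G_x)$.

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
(a) The derivatives $\partial_j$ commute with $M$ and are bounded from $\mathscr H_+$ to $\mathscr H$ and from $\mathscr H$ to $\mathscr H_-$. So \eqref{eq:LY}, \eqref{eq:field} and $f_0\in L^2$ give the bound on $\phi$.

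The operator $h+P$ is bounded below both by a positive constant and by $p^2-C$. Thus $h+P\ge C^{-1}(1+p^2)$, and $h+P$ is an isomorphism from $H^1$ onto $H^{-1}$. It follows that $R:H^{-1}\to H^1$ is bounded, and $R$ commutes with $M$. From $hP=0$ we get $hR=1-P(h+P)^{-1}=1-P$. Finally, $\iota^*\phi(G_x)\iota=\phi(f_0)$ by the definition of $f_0$, so $P\phi\iota=0$.

(b) For $\Psi\in\mathscr Q$, \eqref{eq:LY} and \eqref{eq:field} yield
\[
\eps|\langle\Psi,\phi\Psi\rangle|\le\big(C\|\Psi\|+\tfrac12\|p\Psi\|\big)\,\eps\|M^{1/2}\Psi\|\le\big\langle\Psi,\big(C^2+\tfrac14p^2+\tfrac12\eps^2M\big)\Psi\big\rangle .
\]
The same estimate holds for $\phi(G_x)$. The interaction thus has relative form bound less than one with respect to $p^2+\eps^2N$, so the forms of $H$ and $H^{\rm F}_\alpha$ are closed and semibounded on $\mathscr Q$ \cite[Thm.\ X.17]{RS2}. Since $V$ is bounded, there is $b>0$ such that
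\[
H+b\ge\tfrac12(1+p^2+\eps^2N)\qquad\text{for all }\eps\le1 .
\]
By the Riesz representation theorem, $H+b$ is an isomorphism from $\mathscr Q$ onto its antidual $\mathscr Q^*\supset\mathscr H_-$, and its inverse extends the resolvent. For $\Psi\in\mathscr H_-$ and $\Phi=(H+b)^{-1}\Psi$ we have
\[
\tfrac12\|\Phi\|_+^2\le\langle\Phi,\Psi\rangle\le\|\Phi\|_+\|\Psi\|_- ,
\]
whence $\|T\Psi\|\le2b\|\Psi\|_-$. If $\Psi\in\mathscr D_+\subset\mathscr Q$, then $T\Psi\in\dom H$ and $(H+b)T\Psi=b\Psi=T(H+b)\Psi$. This is the second claim in \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Let $\Pi_n$ be the projection onto the $n$-phonon sector, and let $\mathcal F_0\subset\mathscr D$ be the space of vectors with finitely many nonzero components. The operator $B$ is symmetric on $\mathscr D$, satisfies \eqref{eq:B}, and changes the phonon number by at most two. If $\eta$ has at most $n$ phonons, then
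\[
\|B^j\eta\|\le C^j(n+1)(n+3)\cdots(n+2j-1)\|\eta\|\le C^j(n+2)^j\,j!\,\|\eta\| .
\]
So every vector of $\mathcal F_0$ is analytic for $B$. By Nelson's theorem \cite[Thm.\ X.39]{RS2}, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. This applies to $B$ on $\mathcal F_0$, and hence also on $\mathscr D$.

For $L\ge1$ put $w_n=\min(n+1,L)^m$ and $w=\sum_nw_n\Pi_n$, a bounded operator with bounded inverse. The operator $E=wBw^{-1}-B$ on $\mathcal F_0$ has the blocks
\[
\Pi_lE\Pi_n=(w_l/w_n-1)\,\Pi_lB\Pi_n ,
\]
which vanish unless $|l-n|\le2$. For such $l$ and $n$, the ratio $w_l/w_n$ lies between $1$ and $((l+1)/(n+1))^m$, so $|w_l/w_n-1|\le C_m/(n+1)$. As $\|B\Pi_n\|\le C(n+1)$, the blocks are uniformly bounded. They occupy five diagonals, and thus $\|E\|\le c_m$ with $c_m>0$ independent of $L$. Taking closures gives $wBw^{-1}=B+E$, and the Dyson series for this bounded perturbation gives
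\[
\|we^{-iB\tau}w^{-1}\|=\|e^{-i(B+E)\tau}\|\le e^{c_m|\tau|}.
\]
We apply this to $w\eta$ and let $L\to\infty$. Monotone convergence yields \eqref{eq:moments}.

Finally, \eqref{eq:moments} and the inequality $\|M^m\xi\|^2\le\|\xi\|\,\|M^{2m}\xi\|$ show that $e^{-iB\tau}\eta$ is continuous in $\tau$ in every norm $\|M^m\cdot\|$. The same holds with $B\eta\in\mathscr D$ in place of $\eta$. Differentiability now follows from $e^{-iB\tau}\eta=\eta-i\int_0^\tau e^{-iB\sigma}B\eta\,\D\sigma$.
\end{proof}

\noindent 2.4.\ \textbf{Proof of Proposition \ref{prop}.} Essential self-adjointness is part of Lemma \ref{lem:moments}. The Weyl operator leaves $\mathscr Q$ invariant and satisfies $Wa(g)W^*=a(g)-\alpha\langle g,f_0\rangle$. Therefore, as forms on $\mathscr Q$,
\[
W\eps^2NW^*=\eps^2N-\eps\phi(f_0)+\|f_0\|^2,\qquad W\eps\phi(G_x)W^*=\eps\phi(G_x)+V .
\]
The second identity holds first with an ultraviolet cutoff, which can be removed because $|k|^{-1}f_0\in L^1$. Together with $\mathcal E^{\rm P}(\varphi_0)=\lambda+\|f_0\|^2$, these identities give the first part of \eqref{eq:conj}.

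Since $W$ commutes with all electron operators, conjugation with $W$ turns the second factor in \eqref{eq:Heff} into
\[
\mathcal E^{\rm P}(\varphi_0)+\iota^*H\iota-\eps^2\iota^*\phi(G_x)R\phi(G_x)\iota .
\]
Here $\iota^*H\iota=\eps^2N$, because $h\iota=0$ and $P\phi\iota=0$. The last term is $-\eps^2A$, because $RP=PR=0$ allows us to replace $G_x$ by $G_x-f_0$ in both places. This gives the second part of \eqref{eq:conj}.\hfill$\square$

\end{document}
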